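\documentclass[english]{amsart}
\usepackage[T1]{fontenc}
\usepackage{babel}
\usepackage{amsthm}
\usepackage{amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\scal}[2]{\left\langle #1,#2\right\rangle}
\newcommand{\norm}[1]{\left\Vert #1\right\Vert}
\newcommand{\eqd}{\stackrel{\mathrm{def}}{=}}

\begin{document}

\title[Convex subcomplexes of buildings of type $E_8$]{On convex subcomplexes
of buildings of type $E_{8}$ and their circumradius}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle
\tableofcontents{}

\section{Introduction}

A closed convex subset of a round sphere is either a great subsphere, or it
lies in the hemisphere centered at one of its points. Kleiner and Leeb asked
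whether the same alternative holds for a convex subset $C$ of a spherical
building \cite[Question 1.5]{KL06}: is $C$ either a subbuilding, or contained
in a closed ball of radius $\pi/2$ centered in $C$? We call the center of such
a ball a \emph{pole} of $C$, and we consider the case where $C$ is a
subcomplex.

The question is then a metric strengthening of Tits's center conjecture, which
was proved for thick buildings by M\"uhlherr and Tits \cite{MT06}, Leeb and
Ramos-Cuevas \cite{LR11}, and Ramos-Cuevas \cite{RC13}, the hardest type being
$E_{8}$. It has a positive answer if $\dim C\leq1$, if $C$ contains a singular
sphere of codimension one \cite{LR11}, and, by \cite{RC14}, in type $A_{n}$ and
for certain fixed point sets of isometries. In dimension two, Balser and
Lytchak \cite{BL05} have shown that $C$ is a building or has a point fixed by
all its isometries, but this does not bound its radius by $\pi/2$.

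We answer the question for \emph{all two-dimensional convex subcomplexes of
buildings of type $E_{8}$} (theorem~\ref{thm:dim2}), and for the
five-dimensional ones whose maximal simplices have links of type $A_{2}$
(theorem~\ref{thm:A2}). This falls short of a complete solution in type
$E_{8}$: the other subcomplexes of dimension $3$ to $6$ are not covered.

In section~\ref{sec:flats}, we cover the euclidean cone over $C$ by maximal
flat subsets, and we show that these are polyhedral cones which can only end
on the boundary of $C$. The main tool is the concave scalar product on the
cone, which we handle by retractions, as Cornut does for modular lattices in
\cite[\S 2.3]{Co18}.

In section~\ref{sec:depth}, we obtain a pole as the shortest point of a level
set of a concave function. This kind of minimization goes back to Kempf
\cite{Ke78}, see also \cite[\S 2.4]{Co18}. Our function is a weighted distance
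to the boundary. Related constructions appear in \cite{RC14} and, for modular
lattices, in the weight filtration of \cite{HKKP}. We give a numerical
condition under which it is concave.

Section~\ref{sec:dim2} deals with dimension two by a different method. If $C$
has no pole, it carries a semi-stable configuration, in a sense close to that
of \cite{KLM09}. We deform this configuration until it produces a maximal
simplex from which $C$ is not confined to any hemisphere. Very few roots can
then bound the flats through this simplex, and an exchange rule lets us remove
these roots one after the other.

The last section applies both methods to the root system $E_{8}$. All
computations are displayed and can be checked by hand. The deformation argument
uses the hypothesis on the dimension at a single point: two vectors never form
a stable configuration, while three may. It would be interesting to know
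whether its conclusion, proposition~\ref{prop:central}, holds for subcomplexes
of any dimension.

\section{Flats in convex subcomplexes\label{sec:flats}}

\subsection{Basic notions}

Our references for buildings and for CAT(0)-spaces are \cite{AB08} and
\cite{BH99}.

\subsubsection{~}

Let $W$ be an essential finite reflection group of a euclidean space $V$, and
let $\Delta$ be a spherical building of type $W$, not necessarily thick. The
euclidean cone $X$ over $\Delta$ is a euclidean building, and a complete
CAT(0)-space. Its \emph{faces} are the closed cones over the simplices of
$\Delta$, including the origin $0$. Any two faces lie in an apartment, and
every apartment comes with a $W$-orbit of isometries onto $V$, its
\emph{charts}. For $x,y\in X$, we set $\norm{x}=d(0,x)$ and
\[
\scal{x}{y}\eqd{\textstyle\frac{1}{2}}\left(\norm{x}^{2}+\norm{y}^{2}-d(x,y)^{2}\right),
\]
and we denote by $x+y$ twice the midpoint of $[x,y]$. These are the usual
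scalar product and sum in any apartment containing $x$ and $y$. In particular,
$\scal{x}{-}$ is linear on each face.

\subsubsection{~}

A chamber and a chart of an apartment containing it define a retraction
$\rho:X\rightarrow V$. It is non-expanding, and it is a chart on every
apartment containing the chamber. It therefore preserves norms, and
\begin{equation}
\scal{x}{y}\leq\scal{\rho(x)}{\rho(y)},\label{eq:retr}
\end{equation}
with equality if $x$ or $y$ belongs to the chamber. Thus $\scal{x}{-}$ is
$\norm{x}$-Lipschitzian. It is also concave:
\begin{equation}
\scal{x}{y+y'}\geq\scal{x}{y}+\scal{x}{y'}.\label{eq:conc}
\end{equation}
As in \cite[\S 2.3]{Co18}, this follows from (\ref{eq:retr}) for a chamber
containing $y+y'$ in an apartment containing $y$ and $y'$.

\subsubsection{~}

Fix a convex subcomplex $C$ of $\Delta$ of dimension $n-1\geq1$, and let
$K\subset X$ be the cone over $C$. It is closed and convex. Its faces of
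dimension $n$ and $n-1$ are called \emph{cells} and \emph{panels}. A point of
$K$ is \emph{regular} if it lies in the interior of a cell. A \emph{boundary
panel} is a panel contained in only one cell. A \emph{pole} is, up to scaling,
a nonzero $z\in K$ with $\scal{z}{x}\geq0$ for every $x\in K$.

If an apartment $A$ contains a cell $c$, then $K\cap A$ is a convex cone of
dimension $n$. It is thus contained in the span of $c$, and it is a union of
cells. It follows that $K$ is a union of cells, and that there is a subspace
$E$ of $V$ such that the span of any cell is mapped onto $E$ by some chart. The
restriction of such a chart to the cell is called a \emph{frame}. The frames of
a cell form one orbit under the group $N$ of isometries of $E$ induced by the
stabilizer of $E$ in $W$.

The \emph{type} of $C$ is the type of the parabolic subgroup of $W$ which fixes
$E$ pointwise, i.e.~the type of the links in $\Delta$ of the maximal simplices
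of $C$. A \emph{wall} is a hyperplane of $E$ cut out by a reflection hyperplane
of $W$. A \emph{mirror} is a wall whose orthogonal reflection belongs to $N$.

\subsection{Retractions}

\subsubsection{~}

Let $c$ be a cell with a frame. Retracting from a chamber containing $c$, we
obtain a map $\rho_{c}:K\rightarrow E$ which extends the frame. It only depends
upon the frame, since it is characterized by
\begin{equation}
\scal{\rho_{c}(x)}{\rho_{c}(y)}=\scal{x}{y}\quad\mbox{for }x\in K,\ y\in c.
\label{eq:char}
\end{equation}
Its restriction to any cell is a frame, and it is isometric on $K\cap A$ for
every apartment $A$ containing $c$.

\begin{lem}
\label{lem:near}Let $p$ be a panel and let $H$ be the wall spanned by
$\rho_{c}(p)$.
\begin{enumerate}
\item Exactly one cell containing $p$ is mapped by $\rho_{c}$ to the side of
$H$ which contains $\rho_{c}(c)$.
\item If $p$ lies in at least three cells, then $H$ is a mirror.
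\item If $p$ is a boundary panel contained in $c$, then $\rho_{c}(K)$ lies on
one side of $H$.
\end{enumerate}
\end{lem}
\begin{proof}
Pick interior points $y$ of $p$ and $x$ of $c$. The geodesic $[y,x]$ starts in
the interior of a unique cell containing $p$. For any cell $b\supset p$, we see
in an apartment containing $b$ and $c$ that $[y,x]$ starts in $b$ if and only
if $\rho_{c}(b)$ and $\rho_{c}(c)$ are on the same side of $H$. This proves
$(1)$. In $(2)$, there are thus two cells $b\neq b'$ containing $p$ which are
mapped to the same side. Give $b$ the frame $\rho_{c}\vert_{b}$. By $(1)$,
$\rho_{b}$ maps $b$ and $b'$ to opposite sides. The frames $\rho_{b}$ and
$\rho_{c}$ of $b'$ are then distinct and agree on $p$, so they differ by the
reflection in $H$. For $(3)$, a geodesic from $y$ to a point mapped strictly
beyond $H$ would start in a second cell containing $p$.
\end{proof}

\subsection{Maximal flats}

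\subsubsection{~}

A \emph{flat} is a subset $Y$ of $K$ which contains a cell $c$ such that
$\rho_{c}$ preserves the scalar product on $Y$. By (\ref{eq:char}), any other
cell $b\subset Y$, with the frame $\rho_{c}\vert_{b}$, satisfies
$\rho_{b}=\rho_{c}$ on $Y$. We thus identify $Y$ with a subset of $E$. Every
flat is contained in a maximal one by Zorn's lemma. In particular, any two
cells lie in a maximal flat.

\begin{lem}
\label{lem:glue}Let $Y$ be a flat which is a convex union of cells, let $p$ be
a panel in the frontier of $Y\subset E$, and let $b\supset p$ be a cell which
is not in $Y$. Then $Y\cup b$ is a flat.
\end{lem}
\begin{proof}
Let $c$ be any cell of $Y$, with the induced frame. It is on the same side of
$p$ as the cell of $Y$ which contains $p$. By lemma~\ref{lem:near}, $\rho_{c}$
maps $b$ to the other side. The frame $\rho_{c}\vert_{b}$ therefore does not
depend upon $c$, and the claim follows from (\ref{eq:char}).
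\end{proof}

\begin{prop}
\label{prop:maxflat}A maximal flat $Y$ is a convex union of cells. It is thus
an intersection of closed half-spaces of $E$ bounded by walls. Every panel in
its frontier is a boundary panel of $K$.
\end{prop}
\begin{proof}
Let $\rho=\rho_{c}$ for a cell $c\subset Y$. Plainly $Y$ is a cone. For
$y,y'\in Y$, the non-expanding map $\rho$ preserves $d(y,y')$, thus
$\rho(y+y')=\rho(y)+\rho(y')$. For every $x\in Y$, (\ref{eq:retr}) and
(\ref{eq:conc}) then give
\[
\scal{x}{y}+\scal{x}{y'}\leq\scal{x}{y+y'}\leq\scal{\rho(x)}{\rho(y+y')}
=\scal{x}{y}+\scal{x}{y'}.
\]
So $y+y'\in Y$ by maximality, and $Y$ is convex. Suppose that $y\in Y$ is an
interior point of a face $\tau$. For $x\in Y$, the function
$\scal{\rho(x)}{\rho(-)}-\scal{x}{-}$ is linear and non-negative on $\tau$, and
it vanishes at $y$. It thus vanishes on $\tau$, and $\tau\subset Y$ by
maximality. The last assertion follows from lemma~\ref{lem:glue}.
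\end{proof}

A \emph{facet form} of $Y$ is a linear form on $E$ which is non-negative on $Y$
and whose kernel meets $Y$ in dimension $n-1$. These forms define $Y$ in $E$.

\subsubsection{~}

We will use the following result of Leeb and Ramos-Cuevas
\cite[\S 2.3.3]{LR11}: \emph{if a convex subcomplex $C$ contains a singular
sphere of dimension $\dim C-1$, then it is a subbuilding or it has a pole}.
Here a singular sphere is an intersection of walls in an apartment of $\Delta$.
Since an isometrically embedded round sphere lies in an apartment, we obtain:
\begin{lem}
\label{lem:half}If some maximal flat has at most one facet form up to scaling,
then $C$ is a subbuilding or it has a pole.
\end{lem}

\section{Depth functions\label{sec:depth}}

\subsection{From concave functions to poles}

\begin{lem}
\label{lem:pole}Suppose that there is a nonzero continuous, concave and
positively homogeneous function $h:K\rightarrow\R_{\geq0}$. Then $C$ has a
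pole.
\end{lem}
\begin{proof}
The set $\{h\geq1\}$ is closed, convex and non-empty. By \cite[II.2.4]{BH99},
it has a point $z\neq0$ of minimal norm. For $x\in K$ and $t\geq0$, we have
$h(z+tx)\geq h(z)+th(x)\geq1$, thus
\[
\norm{z}^{2}\leq\norm{z+tx}^{2}=\norm{z}^{2}+2t\scal{z}{x}+t^{2}\norm{x}^{2}.
\]
Letting $t$ go to $0$, we find that $\scal{z}{x}\geq0$.
\end{proof}

\subsection{A numerical criterion}

\subsubsection{~}

A \emph{gauge} is an $N$-stable set $\Sigma$ of linear forms on $E$ which
consists of one pair $\pm\alpha$ of equations for each wall. We say that it is
\emph{admissible} if for every mirror $H$ and every $\alpha\in\Sigma$ with
$\ker\alpha\neq H$, there is a vector $v\in H$ such that
\begin{equation}
\alpha(v)=1\quad\mbox{and}\quad\gamma(v)\leq1\mbox{ for all }\gamma\in\Sigma.
\label{eq:adm}
\end{equation}

\begin{prop}
\label{prop:gauge}If there is an admissible gauge, then $C$ is a subbuilding or
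it has a pole.
\end{prop}
\begin{proof}
By lemma~\ref{lem:half}, we may assume that every maximal flat $Y$ has facet
forms. We normalize them to lie in $\Sigma$, and we denote by
$h_{Y}:Y\rightarrow\R_{\geq0}$ their minimum. We will show that these functions
can be glued.

\emph{Restriction to one side of a mirror.} Let $H$ be a mirror which meets the
interior of $Y$, let $H^{+}$ be one of its open sides, and let
$y\in Y\cap H^{+}$. Pick a facet form $\alpha$ with $\alpha(y)=h_{Y}(y)$, and
$v$ as in (\ref{eq:adm}). Then $y-h_{Y}(y)v$ belongs to
$Y\cap H^{+}\cap\ker\alpha$. Thus $h_{Y}(y)$ is computed by the facets of $Y$
which meet $H^{+}$, and it only depends upon $Y\cap H^{+}$.

\emph{Comparison of two flats.} Let $y$ be an interior point of a cell $c$
which lies in two maximal flats $Y$ and $Y'$, both identified with subsets of
$E$ by $\rho_{c}$. Let $\alpha$ be a facet form of $Y'$. We claim that
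$h_{Y}(y)\leq\alpha(y)$. Choose a boundary panel $q\subset Y'$ on which
$\alpha$ vanishes. A generic segment in $Y'$ yields a sequence of adjacent
cells $c=b_{0},\cdots,b_{l}\supset q$ which crosses no wall twice. We construct
maximal flats $Y_{i}\supset b_{0}\cup\cdots\cup b_{i}$ with
$h_{Y_{i}}(y)=h_{Y}(y)$, starting with $Y_{0}=Y$.

If $b_{i+1}\subset Y_{i}$, set $Y_{i+1}=Y_{i}$. Suppose not. Since
$p=b_{i}\cap b_{i+1}$ is not a boundary panel, it lies in two cells of $Y_{i}$,
and thus in three cells of $K$. So it spans a mirror $H$, which meets the
interior of $Y_{i}$. Let $H^{+}$ be the side of $y$. The closure $Z$ of
$Y_{i}\cap H^{+}$ contains $b_{0},\cdots,b_{i}$, and $Z\cup b_{i+1}$ lies in a
maximal flat $Y_{i+1}$ by lemma~\ref{lem:glue}. Every facet of $Z$ other than
$Z\cap H$ consists of boundary panels, so $Y_{i+1}$ does not cross its wall.
Therefore $Y_{i+1}\cap H^{+}=Y_{i}\cap H^{+}$, and
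$h_{Y_{i+1}}(y)=h_{Y_{i}}(y)$ by the first step.

Now $Y_{l}$ contains the boundary panel $q$, thus $\alpha$ is a facet form of
$Y_{l}$ and our claim follows. By symmetry, $h_{Y}=h_{Y'}$ on $c$.

\emph{Conclusion.} We have obtained a well-defined function on each cell. Since
any two cells lie in a maximal flat, these functions glue to a Lipschitzian,
concave and homogeneous function $h:K\rightarrow\R_{\geq0}$. It is positive at
the regular points, and lemma~\ref{lem:pole} applies.
\end{proof}

\section{Subcomplexes of dimension two\label{sec:dim2}}

\subsection{Balanced families}

\subsubsection{~}

A finite family $(x_{i})$ of points of $K$ is \emph{balanced} if at least one
of its members is regular and if its function $F=\sum_{i}\scal{x_{i}}{-}$ is
non-positive on $K$. Note that $F$ is concave, and linear on each face.

\begin{lem}
\label{lem:balanced}If $C$ has no pole, there is a balanced family.
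\end{lem}
\begin{proof}
Suppose that there is none, and let $I$ be a non-empty finite set of regular
points. By (\ref{eq:conc}), the set
\[
\left\{ u\in\R^{I}:\exists y\in K,\ \forall x\in I,\ u_{x}\leq\scal{x}{y}\right\}
\]
is a convex cone. It meets the open positive orthant: otherwise a separating
linear form would have non-negative coefficients $w_{x}$, not all zero, and
$(w_{x}x)_{x\in I}$ would be balanced. The closed convex sets
\[
K_{I}\eqd\left\{ y\in K:\scal{x}{y}\geq1\mbox{ for all }x\in I\right\}
\]
are therefore non-empty. They form a filtering family, whose intersection is
empty since there are arbitrarily small regular points.

We now apply \cite[Theorem 1.1]{CL10}: \emph{in a complete CAT(0)-space of
finite telescopic dimension, such as a euclidean building, a filtering family
of non-empty closed convex sets with empty intersection has a common point at
infinity}. We obtain a nonzero $z\in K$ such that the ray $\R_{\geq0}z$ stays
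at a bounded distance from each $K_{I}$. Then $\scal{x}{z}\geq0$ for every
regular $x$, and so for every $x\in K$. Thus $z$ is a pole.
\end{proof}

\subsubsection{~}

We say that a cell $c$ is \emph{central} if no nonzero linear form on $E$ is
non-negative on $\rho_{c}(K)$. \emph{For the rest of this section, we assume
that $n=3$.}

\begin{prop}
\label{prop:central}If $C$ has no pole, there is a central cell.
\end{prop}
\begin{proof}
Among all pairs formed by a balanced family $(x_{i})$ and a face $\sigma$ of
$K$ on which its function $F$ vanishes, choose one with $\dim\sigma$ maximal.
Let $U$ be the euclidean space spanned by $\sigma$. For $x\in K$, the
restriction of $\scal{x}{-}$ to $\sigma$ is given by a vector $x^{\sigma}\in U$.
For every cell $c\supset\sigma$, we have an orthogonal decomposition
\[
\rho_{c}(x)=x^{\sigma}+x_{c}^{\perp},
\]
in which the length of $x_{c}^{\perp}$ does not depend upon $c$. The map
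$x\mapsto x^{\sigma}$ is open at the regular points, and
$\sum x_{i}^{\sigma}=0$. A linear form on $U$ which is non-negative on all the
$x^{\sigma}$'s vanishes at each $x_{i}^{\sigma}$, and one of the $x_{i}$'s is
regular, so this form is zero. If $\sigma$ is a cell, it is thus central. We
now suppose that $\dim\sigma\leq2$, and seek a contradiction.

\emph{A second family.} Fix $z$ in the relative interior of $\sigma$. We have
just seen that the $x^{\sigma}$'s, for $x$ regular, generate $U$ as a convex
cone. By Carath\'eodory's theorem,
\[
x^{\sigma}+x^{\prime\sigma}+z=0
\]
for some regular $x$ and some $x'$ which is regular or zero (if $\sigma=\{0\}$,
take any regular $x$, and $x'=0$). We may assume that
$\Vert x_{c}^{\perp}\Vert\geq\Vert x_{c}^{\prime\perp}\Vert$. The function $G$
of the family $(x,x',z)$ vanishes on $\sigma$. For a small $\epsilon>0$, the
point $z+\epsilon x$ lies in the interior of a cell $c\supset\sigma$, and
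\[
G(z+\epsilon x)=\epsilon\scal{x_{c}^{\perp}+x_{c}^{\prime\perp}}{x_{c}^{\perp}}\geq0.
\]
Let $\mathcal{V}$ be the set of all vertices of $C$ outside $\sigma$ which span
a face of $K$ together with $\sigma$. Since $G$ is linear on $c$, we find that
$G(v)\geq0$ for some $v\in\mathcal{V}$.

\emph{Interpolation.} By maximality of $\dim\sigma$, we have $F<0$ on
$\mathcal{V}$. The scalar product of a fixed point of $X$ with the vertices of
$\Delta$ only takes finitely many values, thus so does the pair $(F,G)$ on
$\mathcal{V}$. There is therefore an $s\in(0,1]$ such that the maximum of
$F_{s}=(1-s)F+sG$ on $\mathcal{V}$ equals $0$. Then $F_{s}\leq0$ on all faces
containing $\sigma$. Every geodesic issuing from $z$ in $K$ starts in such a
face, $F_{s}(z)=0$, and $F_{s}$ is concave, so $F_{s}\leq0$ on $K$. It is thus
the function of a balanced family, with regular member $sx$, and it vanishes on
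a face of dimension $\dim\sigma+1$. This is the desired contradiction.
\end{proof}

\subsection{Flats through a central cell}

\subsubsection{~\label{subsec:setup}}

Fix a central cell $c$ and write $\rho=\rho_{c}$. Fix also a set $\mathcal{M}$
of walls which contains all the mirrors. Let $Q\subset E$ be the closed chamber
of the arrangement $\mathcal{M}$ which contains $\rho(c)$. For each wall which
meets $Q$ only at the origin, choose an equation which is positive on
$Q\setminus\{0\}$, and let $S$ be the set of these linear forms.

\begin{lem}
\label{lem:tree}Let $v$ be a vertex of a cell $b$. If $v$ lies in a boundary
panel, then $b$ is not central.
\end{lem}
\begin{proof}
Let $\Gamma$ be the link of $v$ in $C$. This is a metric graph, whose vertices
and edges are the panels and cells containing $v$. Any two edges lie in the
link of $v$ in some $C\cap A$, with $A$ an apartment, and that link is a circle
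or an arc of length at most $\pi$. For a cell $a\ni v$, the retraction
$\rho_{a}$ maps $\Gamma$ to the unit circle of $\rho_{a}(v)^{\perp}$,
isometrically on each edge.

Take first for $a$ the cell containing a boundary panel $q\ni v$. By
lemma~\ref{lem:near}.$(3)$, $\Gamma$ is mapped to a half-circle $[0,\pi]$, with
$q\mapsto0$. By lemma~\ref{lem:near}.$(1)$, only one edge goes down from any
vertex with positive image. Looking at the highest vertex of a cycle, we see
that $\Gamma$ has no cycle. It is thus a tree of diameter at most $\pi$.

Take now $a=b$. Since $\rho_{b}$ is isometric on every path of $\Gamma$ which
starts with the edge $b$, the image of $\Gamma$ is an arc whose length is that
of the longest path through $b$, so at most $\pi$. Since $\rho_{b}$ is also
isometric on the geodesics issuing from $v$, it follows that $\rho_{b}(K)$ lies
in a half-space.
\end{proof}

\begin{prop}
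\label{prop:S}Every facet form of a maximal flat $Y\supset c$ is a positive
multiple of an element of $S$.
\end{prop}
\begin{proof}
Let $b$ be a central cell of $Y$, and let $p$ be a panel of $b$ whose wall is
not in $\mathcal{M}$. By lemma~\ref{lem:near}, $p$ lies in exactly one other
cell $b'$, and $b'\subset Y$ by proposition~\ref{prop:maxflat}. For any cell
$a$, the retraction $\rho_{a}$ maps $b$ and $b'$ to opposite sides of their
common wall, so it is linear on $b\cup b'\subset E$. Thus $\scal{x}{-}$ is
linear on $b\cup b'$ for every $x\in K$. By (\ref{eq:char}),
$\rho_{b'}=\rho_{b}$, and $b'$ is also central.

It follows that $Y$ contains $Q$, and that all cells of $Y$ in $Q$ are central.
A facet form $\alpha$ of $Y$ is thus non-negative on $Q$. If it vanishes at a
nonzero point of $Q$, it vanishes at a vertex of one of these cells. This
vertex lies in a boundary panel by proposition~\ref{prop:maxflat}, which
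contradicts lemma~\ref{lem:tree}.
\end{proof}

\subsection{The exchange rule}

\subsubsection{~}

We say that a subset $T$ of $S$ is \emph{removable} if there is a maximal flat
containing $c$ which has no facet form in $T$. For $u\in E$, we set
\begin{align*}
S(u) & \eqd\left\{ \alpha\in S:\alpha(u)<0\right\} ,\\
\mathcal{M}(u) & \eqd\left\{ H\in\mathcal{M}:H\mbox{ strictly separates }u
\mbox{ from the interior of }Q\right\} .
\end{align*}

\begin{prop}
\label{prop:rule}With these notations:
\begin{enumerate}
\item Every subset of $S$ with at most one element is removable.
\item Let $u_{1},\cdots,u_{k}\in E$. If each $S(u_{i})$ is removable and the
$\mathcal{M}(u_{i})$'s are pairwise disjoint, then
$S(u_{1})\cup\cdots\cup S(u_{k})$ is removable.
\item If some removable set has a complement with at most one element, then $C$
is a subbuilding or it has a pole.
\end{enumerate}
\end{prop}
\begin{proof}
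For $\alpha\in S$, there is an $x\in K$ with $\alpha(\rho(x))<0$, since $c$ is
central. Any maximal flat containing $c$ and $x$ then proves $(1)$. Assertion
$(3)$ follows from proposition~\ref{prop:S} and lemma~\ref{lem:half}.

For $(2)$, proposition~\ref{prop:S} shows that a maximal flat containing $c$
with no facet form in $S(u_{i})$ contains a point $x_{i}$ with
$\rho(x_{i})=u_{i}$. For a small generic $z\in c$, the point $x_{i}+z$ lies in
the interior of a cell $c_{i}\ni x_{i}$. The walls of $\mathcal{M}$ which
separate $\rho(c_{i})$ from $\rho(c)$ are those of $\mathcal{M}(u_{i})$. Let
$\rho_{i}$ be the retraction attached to $c_{i}$ and its frame
$\rho\vert_{c_{i}}$.

We claim that $\rho_{i}=\rho$ on $c_{j}$ for $j\neq i$. A generic segment in a
maximal flat containing $c$ and $c_{j}$ yields a sequence of adjacent cells
$c=b_{0},\cdots,b_{l}=c_{j}$. We have $\rho_{i}=\rho$ on $b_{0}$, since $c$ and
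$c_{i}$ lie in a flat. Suppose that $\rho_{i}=\rho$ on $b_{m}$, let
$p=b_{m}\cap b_{m+1}$, and let $H$ be the wall spanned by $\rho(p)$. It is
sufficient to show that $\rho_{i}$, like $\rho$, maps $b_{m}$ and $b_{m+1}$ to
opposite sides of $H$. If $p$ lies in only two cells, this follows from
lemma~\ref{lem:near}.$(1)$. Otherwise $H$ is a mirror, thus it belongs to
$\mathcal{M}(u_{j})$ and not to $\mathcal{M}(u_{i})$. Then $\rho(b_{m})$,
$\rho(c)$ and $\rho(c_{i})$ are on the same side of $H$, and we conclude again
by lemma~\ref{lem:near}.$(1)$.

By our claim and (\ref{eq:char}), $c\cup c_{1}\cup\cdots\cup c_{k}$ is a flat.
A maximal flat containing it has no facet form in any $S(u_{i})$.
\end{proof}

\section{Buildings of type $E_{8}$\label{sec:E8}}

We now take for $W$ the Weyl group of the root system $\Phi\subset V=\R^{8}$
which consists of the vectors $\pm e_{i}\pm e_{j}$, $i\neq j$, and of the
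vectors $\frac{1}{2}\sum\pm e_{i}$ with an even number of minus signs. Note
that $N$ preserves the root system $\Phi\cap E$.

\subsection{Dimension two}

\begin{thm}
\label{thm:dim2}A two-dimensional convex subcomplex of a spherical building of
type $E_{8}$ is a subbuilding or it has a pole.
\end{thm}

Suppose that $C$ has no pole. By proposition~\ref{prop:central}, there is a
central cell. We will remove all elements of $S$ but at most one, so that the
theorem follows from proposition~\ref{prop:rule}.$(3)$.

\subsubsection{~}

The group $W$ has eight conjugacy classes of parabolic subgroups of rank $5$,
which are distinguished by their types. The next table gives, for each of them,
a parametrization of $E$ by three orthogonal coordinates.
\[
\begin{array}{l|l|l}
\mbox{type} & E & \Phi\cap E\\
\hline
D_{5} & (x,y,z,0,0,0,0,0) & A_{3}\\
D_{4}+A_{1} & (x+y,x-y,z,z,0,0,0,0) & 3A_{1}\\
A_{3}+A_{2} & (x,y,t,t,t,0,0,0) & 2A_{1}\\
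A_{3}+2A_{1} & (x,x,y,y,t,0,0,0) & 2A_{1}\\
A_{5} & (b+t,b-t,a,a,a,a,a,a) & A_{2}+A_{1}\\
2A_{2}+A_{1} & (a+t,a+t,a+t,a-t,a-t,a-t,b,b) & A_{2}\\
A_{2}+3A_{1} & (a,a,a,b,t/2,t/2,0,0) & A_{1}\\
A_{4}+A_{1} & (a+t,a+t,a+t,a+t,a+t,b,b,a-5t) & A_{2}
\end{array}
\]
Set $(\varepsilon_{1},\varepsilon_{2},\varepsilon_{3})=(a+b,a-b,-2a)$ and
$\delta_{ij}=\varepsilon_{i}-\varepsilon_{j}$ for $i\neq j$. Restricting the
roots to $E$, we obtain the following equations for the walls, which we sort
into $\mathcal{M}$ and its complement.
\[
\begin{array}{l|l|l}
\mbox{type} & \mathcal{M} & \mbox{other walls}\\
\hline
D_{5},\ D_{4}+A_{1} & x,\,y,\,z,\,x\pm y,\,x\pm z,\,y\pm z & x\pm y\pm z\\
A_{3}+A_{2} & x,\,y,\,x\pm y,\,t & x\pm t,\,y\pm t,\,x\pm y\pm t,\,x\pm y\pm3t\\
A_{3}+2A_{1} & x,\,y,\,x\pm y,\,t & x\pm t,\,y\pm t,\,2x\pm t,\,2y\pm t,\\
 & & \quad2x\pm2y\pm t\\
A_{5} & \varepsilon_{i},\,\delta_{ij},\,t & \varepsilon_{i}\pm t\\
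2A_{2}+A_{1} & \varepsilon_{i},\,\delta_{ij},\,t & \varepsilon_{i}\pm t,\,\varepsilon_{i}\pm2t\\
A_{2}+3A_{1} & \varepsilon_{i},\,\delta_{ij},\,t & \varepsilon_{i}\pm t,\,\delta_{ij}\pm t\\
A_{4}+A_{1} & \delta_{ij} & t,\,\varepsilon_{i}+kt\ \ (k=-5,-2,1,4)
\end{array}
\]

\subsubsection{~}

Let us check that $\mathcal{M}$ contains all the mirrors. For the first two
types, the automorphisms of $\Phi\cap E$ are the signed permutations of
$(x,y,z)$, and $\mathcal{M}$ lists their reflections. For the other six types,
they preserve the plane $t=0$: this plane or its orthogonal line is spanned by
$\Phi\cap E$, or by its component of type $A_{2}$. A mirror is thus either this
plane, or a wall whose equation does not involve $t$. Finally in type
$A_{4}+A_{1}$, the plane $t=0$ is not a mirror since $t\mapsto-t$ does not
preserve the set of walls.

In each case, $\mathcal{M}$ is the arrangement of a reflection group which
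visibly preserves the set of all walls. After a change of coordinates, we may
thus take for $Q$ any chamber of $\mathcal{M}$.

In the tables below, each block is one application of
proposition~\ref{prop:rule}.$(2)$. Within a block, the sets $\mathcal{M}(u)$
are pairwise disjoint, and each $S(u)$ either has one element or was shown to
be removable by a previous block. A wall of $\mathcal{M}$ is denoted by an
equation which is non-negative on $Q$.

\subsubsection{Type $A_{4}+A_{1}$}

Here $Q$ contains the line $a=b=0$. No linear form is positive on
$Q\setminus\{0\}$, so $S$ is empty and there is nothing to remove.

\subsubsection{Types $A_{3}+A_{2}$ and $A_{3}+2A_{1}$}

Take $Q=\{x\geq y\geq0,\ t\geq0\}$. In the first case,
$S=\{x+t,\ x+y+t,\ x+y+3t\}$ and we use
\[
\begin{array}{l|l|l}
u=(x,y,t) & S(u) & \mathcal{M}(u)\\
\hline
(-1,1,0) & x+t & x,\ x-y\\
(2,0,-1) & x+y+3t & t
\end{array}
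\]
In the second case, $S=\{x+t,\ 2x+t,\ 2x+2y+t\}$ and we use
\[
\begin{array}{l|l|l}
u=(x,y,t) & S(u) & \mathcal{M}(u)\\
\hline
(1,0,-2) & x+t & t\\
(0,-1,0) & 2x+2y+t & y,\ x+y
\end{array}
\]
In both cases, only one element of $S$ is left.

\subsubsection{Types $A_{5}$, $2A_{2}+A_{1}$ and $A_{2}+3A_{1}$}

Set $p=\varepsilon_{1}$ and $q=-\varepsilon_{3}$, and take
$Q=\{2q\geq p\geq q,\ t\geq0\}$. The walls of $\mathcal{M}$ are then
\[
p-q,\quad2p-q,\quad p,\quad p+q,\quad q,\quad2q-p\quad\mbox{and}\quad t.
\]
In type $A_{5}$, $S=\{p+t,\ q+t\}$ and proposition~\ref{prop:rule}.$(1)$ is
sufficient. In type $2A_{2}+A_{1}$, $S=\{p+t,\ p+2t,\ q+t,\ q+2t\}$ and two
steps leave only $p+t$:
\[
\begin{array}{l|l|l}
u=(p,q,t) & S(u) & \mathcal{M}(u)\\
\hline
(2,1,-1) & q+2t & t\\
(2,-2,1) & q+t & q,\ 2q-p\\
\hline
(1,-1,0) & q+t,\ q+2t & q,\ 2q-p\\
(1,2,-1) & p+2t & p-q,\ t
\end{array}
\]
In type $A_{2}+3A_{1}$, $S=\{p+t,\ q+t,\ 2p-q+t,\ p+q+t\}$ and one step leaves
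only $p+t$:
\[
\begin{array}{l|l|l}
u=(p,q,t) & S(u) & \mathcal{M}(u)\\
\hline
(2,1,-2) & q+t & t\\
(0,1,0) & 2p-q+t & p-q,\ 2p-q\\
(-1,-2,2) & p+q+t & p,\ p+q,\ q,\ 2q-p
\end{array}
\]

\subsubsection{Types $D_{5}$ and $D_{4}+A_{1}$}

Take $Q=\{x\geq y\geq z\geq0\}$. Then
\[
S=\{x,\ x+y,\ x+z,\ x+y+z,\ x+y-z\}
\]
and three steps leave only $x+y$:
\[
\begin{array}{l|l|l}
u=(x,y,z) & S(u) & \mathcal{M}(u)\\
\hline
(-1,2,1) & x & x,\ x-y,\ x-z\\
(1,1,-2) & x+z & z,\ x+z,\ y+z\\
\hline
(-1,1,0) & x,\ x+z & x,\ x-y,\ x-z,\ x+z\\
(1,-1,-1) & x+y+z & y,\ z,\ y+z\\
\hline
(-1,2,1) & x & x,\ x-y,\ x-z\\
(0,0,-1) & x+z,\ x+y+z & z,\ x+z,\ y+z\\
(1,-1,1) & x+y-z & y,\ y-z
\end{array}
\]
All eight types have now been treated, and theorem~\ref{thm:dim2} is proved.
\qed

\subsection{Links of type $A_{2}$}

\begin{thm}
\label{thm:A2}In a spherical building of type $E_{8}$, a convex subcomplex of
type $A_{2}$ is a subbuilding or it has a pole.
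\end{thm}
\begin{proof}
Here $\dim E=6$, and we identify $E$ with its dual. The nonzero projections of
$\Phi$ to $E$ form the set $R\cup\Omega\cup-\Omega$, where $R=\Phi\cap E$ is a
root system of type $E_{6}$ and $\Omega$ is an orbit of $27$ minuscule weights.
For $\gamma\in R$ and $\omega\neq\omega'$ in $\Omega$,
\[
\scal{\gamma}{\gamma}=2,\quad\scal{\omega}{\omega}={\textstyle\frac{4}{3}},\quad
\scal{\omega}{\gamma}\in\{0,\pm1\}\quad\mbox{and}\quad
\scal{\omega}{\omega'}\in\left\{ {\textstyle\frac{1}{3}},-{\textstyle\frac{2}{3}}\right\} .
\]
The reflection in $\omega^{\perp}$ does not preserve $R$, so every mirror is of
the form $\beta^{\perp}$ with $\beta\in R$. By proposition~\ref{prop:gauge}, it
is sufficient to show that the gauge
\[
\Sigma={\textstyle\frac{2}{3}}R\cup\Omega\cup-\Omega
\]
is admissible. Let $s$ be the reflection in $\beta^{\perp}$. Up to the signs of
$\alpha$ and $\beta$, there are four cases, and we choose
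$v\in\beta^{\perp}$ as follows.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{l|l|c|c}
\alpha & v & \mbox{bound on }\frac{2}{3}R & \mbox{bound on }\pm\Omega\\
\hline
\frac{2}{3}\gamma,\ \scal{\gamma}{\beta}=0 & \frac{3}{4}\gamma & 1 & \frac{3}{4}\\
\frac{2}{3}\gamma,\ \scal{\gamma}{\beta}=1 & \frac{1}{2}(\gamma+s\gamma) & 1 & 1\\
\omega,\ \scal{\omega}{\beta}=0 & \frac{3}{4}\omega & \frac{1}{2} & 1\\
\omega,\ \scal{\omega}{\beta}=1 & \frac{3}{5}(\omega+s\omega) & \frac{4}{5} & 1
\end{array}
\]
In each case $\scal{\alpha}{v}=1$. The last two columns give upper bounds for
$\scal{-}{v}$, which follow from the above scalar products and from
$\scal{\gamma}{\gamma'}\leq1$ for distinct roots. They are all at most $1$,
which proves (\ref{eq:adm}).
\end{proof}

\begin{rem}
Proposition~\ref{prop:gauge} also applies to the subcomplexes of maximal
dimension. Then $E=V$ and the gauge $\Sigma=\Phi$ is admissible, with
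$v=\frac{1}{2}\alpha$ if $\scal{\alpha}{\beta}=0$ and
$v=\frac{1}{3}(\alpha+s\alpha)$ if $\scal{\alpha}{\beta}=\pm1$.
\end{rem}

\end{document}
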